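\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\cat}[1]{\mbox{\textup{\textsc{#1}}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\hoc}{\operatorname{hocolim}}
\newcommand{\curv}{\operatorname{curv}}
\newcommand{\Br}{\overline{B}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}

\title[Cochain algebras of toric manifolds]
{On the cochain algebras of toric manifolds;\\
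formality and its failure at small primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Toric manifolds are rationally formal, and Notbohm and Ray have proved
that their Borel constructions are formal over every commutative ring.
We settle the problem of whether the manifolds themselves are always
formal over $\bZ$, or over $\bF_p$. The answer is negative, for every
prime $p$. Using Notbohm and Ray's twin diagrams, we construct an
explicit model for the singular cochain algebra. We deduce that every
toric manifold of dimension $2n$ is formal over any ring in which
$(n-1)!$ is invertible. We then exhibit smooth projective toric
varieties of the same dimension which are formal only over rings in
which $(n-2)!$ is invertible. We also show that the mod $p$ cohomology
ring of a toric manifold does not determine whether it is formal over
$\bF_p$.
\end{abstract}

\keywords{Formality, homotopy colimit, Massey product, Stanley-Reisner
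algebra, toric manifold, twin diagram}

\maketitle

\section{Introduction}\label{intro}

The cohomology ring of a toric manifold is torsion free, and is
generated by classes of degree $2$ subject to combinatorial relations.
Over the rationals it determines the cochain algebra. For projective
toric manifolds this is an instance of the theorem of Deligne,
Griffiths, Morgan and Sullivan \cite{dgms}, and Panov and Ray \cite{pr}
have established it for the manifolds of Davis and Januszkiewicz
\cite{dj}. The equivariant analogue needs no restriction on
coefficients, since Franz \cite{fr1}, and in full generality Notbohm
and Ray \cite{nr}, have shown the Borel construction to be formal over
$\bZ$. These results leave open the problem of whether toric manifolds
are themselves formal over $\bZ$, or over a given finite field. Our
purpose is to show that they need not be, and to locate the primes at
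which formality fails.

Throughout, $R$ is a commutative ring with identity. A space $X$ is
\emph{formal over $R$} if a zig-zag of quasi-isomorphisms of associative
differential graded $R$-algebras joins $C^*(X;R)$ to $H^*(X;R)$. By a
\emph{toric manifold} of dimension $2n$ we mean either a smooth complete
toric variety of complex dimension $n$, or a toric manifold in the sense
of \cite{dj}, now usually called quasitoric; we assume that $n\geq2$.
Such a manifold is described by a simplicial complex $K$ with vertex set
$V$, together with a vector $x_v=(x_v^1,\dots,x_v^n)$ in the lattice
$L=\bZ^n$ for each vertex $v$. For every face $\sigma$, the $x_v$ with
$v\in\sigma$ form a basis of a direct summand $L_\sigma$. In the case of
a variety, the $x_v$ generate the rays of the fan and the faces are its
cones. We write $R[K]$ for the Stanley-Reisner algebra, on generators
$t_v$ of degree $2$, and put $\theta_i=\sum_vx_v^it_v$ for
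$1\leq i\leq n$.

The closest earlier work is of two kinds. Franz proved that the Koszul
complex of the $\theta_i$ computes the integral cohomology of any smooth
toric variety \cite{fr1}, and later found the twisted multiplication on
it which induces the cup product \cite{fr2}. Cirici and Horel \cite{ch}
used Frobenius weights to obtain formality in a range of degrees. For a
smooth complete toric variety, their theorem yields formality over
$\bF_p$ when $p\geq n+2$, and the vanishing of Massey products when
$p\geq n$. Rationally formal varieties which are not formal over $\bF_p$
have been found by Ekedahl \cite{ek}, Matei \cite{mat} and Salvatore
\cite{sa}, but their obstructions depend upon cohomology in odd degrees.
We know of no previous example of a toric manifold which fails to be
formal over some ring.

We prove that every toric manifold of dimension $2n$ is formal over $R$
if $(n-1)!$ is invertible in $R$ (Theorem \ref{formal}). Our main result
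goes in the opposite direction. For each prime $p$ we construct a smooth
projective toric variety of complex dimension $p+2$ which is not formal
over $\bF_p$, nor therefore over $\bZ$ (Theorem \ref{example}). It
follows that \emph{every} smooth complete toric variety of dimension
$2n$ has a smooth projective toric modification which is formal over $R$
only if $(n-2)!$ is invertible (Theorem \ref{main}). So formality over
$\bF_p$ always holds for $n\leq p$, and can fail for every $n\geq p+2$.
We do not decide the single dimension $n=p+1$.

Our method comes from \cite{nr}. A diagram over the faces of $K$ which
has a \emph{twin} of the opposite variance is fibrant, so models chosen
compatibly for each face may be assembled by an ordinary limit. In
\cite{nr} the local pieces are products of copies of $\CP^\infty$. Here
they are the orbits of the torus action, and we must resolve their group
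rings before a twin appears. The limit then involves the Laurent
polynomials $z^{x_v}-1$, whereas the Koszul complex involves only their
linear parts. The exponential series reconciles the two in
characteristic zero, and the first denominator divisible by $p$ is the
source of our obstruction.

The paper is arranged in the following way. Section \ref{back} collects
what we need about toric manifolds, twin diagrams and
$A_\infty$-algebras. In Section \ref{limits} we express $C^*(X;R)$ as a
limit, and reduce it to an explicit model. We study the weights of the
model in Section \ref{large}, and derive our positive results. In
Section \ref{small} we evaluate a $2p$-fold Massey product, convert it
into a congruence in the integral cohomology ring, and construct
varieties which violate the congruence.

\section{Background}\label{back}

Let $\cat{cat}(K)$ be the category of faces of $K$, including the empty
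face, and their inclusions. We write $B_\bullet G$ for the nerve of a
group $G$. A toric manifold $X$ is the homotopy colimit over
$\cat{cat}(K)$ of its compact torus orbits; see \cite{wzz} for varieties
and \cite{pr} for the quasitoric case. The orbit indexed by $\sigma$ is
the torus with fundamental group $L/L_\sigma$, so that
\begin{equation}\label{hocolim}
X\;\simeq\;\big|\hoc_{\sigma}B_\bullet(L/L_\sigma)\big|.
\end{equation}
The homology of $X$ is free abelian, the ring $\bZ[K]$ is a free module
over $\bZ[\theta_1,\dots,\theta_n]$, and
\begin{equation}\label{cohom}
H^*(X;R)\;\cong\;R[K]/(\theta_1,\dots,\theta_n).
\end{equation}
These are the theorems of Danilov and Jurkiewicz, and of Davis and
Januszkiewicz, for which we refer to \cite{bp,cls,dj}.

The category $\cat{dga}_R$ of differential graded $R$-algebras has a
model structure whose weak equivalences are the quasi-isomorphisms and
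whose fibrations are the surjections. Its cofibrant objects are
cofibrant as complexes \cite[Theorem 4.1]{ss}. We write $A\simeq A'$
when two algebras are joined by a zig-zag of quasi-isomorphisms.

\begin{lem}\label{change}
A toric manifold which is formal over $R$ is formal over every
commutative $R$-algebra $R'$.
\end{lem}
\begin{proof}
Choose a cofibrant algebra $Q$ with quasi-isomorphisms to $C^*(X;R)$ and
to $H^*(X;R)$. Since the homology of $X$ is free, both targets are chain
homotopy equivalent to a finitely generated free module with zero
differential. The two maps are therefore chain homotopy equivalences,
and remain so after tensoring with $R'$. For the same reason, the
algebra map $C^*(X;R)\otimes_RR'\to C^*(X;R')$ is a quasi-isomorphism.
\end{proof}

We next recall the device of Notbohm and Ray, in the form that we shall
use.

\begin{defn}\label{deftwin}
Let $C\colon\cat{cat}^{op}(K)\to\cat{dga}_R$ be a diagram, with maps
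$r_{\tau,\sigma}\colon C(\tau)\to C(\sigma)$ for $\sigma\subseteq\tau$.
It is \emph{fat} if $C(\sigma)\to\lim_{\rho\subsetneq\sigma}C(\rho)$ is
surjective for every $\sigma$. A \emph{twin} for $C$ is a covariant
functor to graded $R$-modules, with the same values as $C$, whose maps
$i_{\sigma,\tau}$ satisfy
\[
r_{\tau,\rho}\,i_{\sigma,\tau}
=i_{\sigma\cap\rho,\rho}\,r_{\sigma,\sigma\cap\rho}
\qquad\text{whenever $\rho,\sigma\subseteq\tau$.}
\]
\end{defn}

We do not ask that $i_{\sigma,\tau}$ should commute with the
differentials, and in our applications it will not.

\begin{prop}[Notbohm and Ray]\label{twin}
A diagram which has a twin is fat. If two fat diagrams $C$ and $C'$ are
joined by a zig-zag of objectwise quasi-isomorphisms, then
$\lim C\simeq\lim C'$.
\end{prop}
\begin{proof}
The first statement concerns only the underlying modules, and is
\cite[Lemma 3.8]{nr}; a compatible family $(c_\rho)$ is the image of
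$\sum_{\rho\subsetneq\sigma}(-1)^{|\sigma\setminus\rho|+1}
i_{\rho,\sigma}c_\rho$. As in \cite[Lemma 4.6]{nr}, the fat diagrams are
the fibrant objects of the model structure with objectwise cofibrations
and weak equivalences. We may replace the intermediate terms of the
zig-zag by fibrant diagrams, and the right Quillen functor $\lim$
preserves weak equivalences between these \cite{ho}.
\end{proof}

We also require $A_\infty$-algebras, for which \cite{ke} is a convenient
reference. We denote their operations by $m_r$, of degree $2-r$, and the
components of their morphisms by $F_r$, of degree $1-r$. An $A_\infty$
quasi-isomorphism between the augmentation ideals of two $R$-free
augmented algebras yields a zig-zag in $\cat{dga}_R$, by the cobar-bar
construction. Conversely, over a field, quasi-isomorphic algebras have
isomorphic minimal $A_\infty$-models.

Minimal models are supplied by homological perturbation theory
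\cite{gls}. Let $A$ be an algebra, possibly without unit, whose
differential is $d_0+d_1$ with $d_0^2=0$. Suppose given a contraction of
$(A,d_0)$ onto a module $H$ with zero differential, consisting of an
inclusion $\iota$, a projection $\pi$ and a homotopy $h$, such that
$hd_1$ is locally nilpotent. Then there is an $A_\infty$-structure on
$H$ and an $A_\infty$ quasi-isomorphism
\begin{equation}\label{transfer}
F\colon A\longrightarrow(H,m).
\end{equation}
Each $m_r$ and $F_r$ is a locally finite sum of expressions built from
$\iota$, $\pi$, $h$, $d_1$ and the product of $A$. The parts of $F_1$
and $m_2(a,b)$ which do not involve $d_1$ are $\pi$ and
$\pi(\iota a\cdot\iota b)$ respectively.

The following lemma isolates the leading term of Kaledin's obstruction
class \cite{ka}. We include the proof because the characteristic
matters.

\begin{lem}\label{kaledin}
Let $(H,m)$ be an $A_\infty$-algebra over a field $\bF$, concentrated in
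even degrees and isomorphic to the graded algebra $(H,m_2)$. Suppose
that $m_r=0$ for $2<r<2k$, where $k\geq2$ and $k-1$ is nonzero in $\bF$.
Then $m_{2k}$ is a Hochschild coboundary.
\end{lem}
\begin{proof}
Let $b=b_2+b_{2k}+\cdots$ be the coderivation of the tensor coalgebra
which encodes $m$. There is a coalgebra automorphism $G$ with $Gb=b_2G$.
After composing with an automorphism of $(H,m_2)$, we may assume that
its linear part is the identity. Let $U$ be the coderivation which
multiplies $[a_1|\dots|a_r]$ by the integer $\frac12\sum\deg a_j$. Then
$[U,b_{2j}]=(1-j)b_{2j}$ for all $j$.

Since $U$ commutes with $b_2$, the coderivation $G^{-1}UG$ commutes with
$b$. It has the form $U+\eta_2+\eta_3+\cdots$, where $\eta_j$ has $j$
inputs. The terms of $[G^{-1}UG,b]$ with $2k$ inputs give
$(k-1)b_{2k}=[\eta_{2k-1},b_2]$, and the bracket with $b_2$ is the
Hochschild differential.
\end{proof}

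\section{Integral cochains and limits}\label{limits}

In this section we replace the cochains on the orbits by a diagram which
has a twin, and compute its limit. The ring $R$ is arbitrary.

Let $S$ be an augmented commutative $R$-algebra, concentrated in degree
$0$, whose augmentation ideal is a free $R$-module. Let
$f=(f_v:v\in V)$ be a family of elements of that ideal. For each face
$\sigma$ we form the Koszul algebra
\[
\varLambda_\sigma(S,f)=S\otimes\varLambda(u_v:v\in\sigma),
\qquad du_v=f_v,
\]
on exterior generators of homological degree $1$. Its normalised bar
construction $\Br\varLambda_\sigma(S,f)$ is a differential graded Hopf
algebra under the shuffle product. The dual algebras
\[
N_\sigma(S,f)=\Hom\big(\Br\varLambda_\sigma(S,f),R\big)
\]
form a diagram $\cat{cat}^{op}(K)\to\cat{dga}_R$, whose limit we call
$N(S,f)$. For $\sigma\subseteq\tau$, annihilating the $u_v$ with
$v\notin\sigma$ defines a retraction
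$\varLambda_\tau\to\varLambda_\sigma$ of graded algebras. These
retractions induce a twin, so the diagram is fat.

Our first example is the group ring
$R[L]=R[z_1^{\pm1},\dots,z_n^{\pm1}]$, in which we write $z^x$ for the
element corresponding to $x\in L$.

\begin{prop}\label{cochains}
If $f_v=z^{x_v}-1$ for every $v$, then $C^*(X;R)\simeq N(R[L],f)$.
\end{prop}
\begin{proof}
Let $Z$ be the simplicial set in \eqref{hocolim}, and $Z_\sigma$ the
homotopy colimit of the part of the diagram indexed by the subsets of
$\sigma$. The $Z_\sigma$ are simplicial subsets which cover $Z$, and
$Z_\sigma\cap Z_\tau=Z_{\sigma\cap\tau}$. The diagram of normalised
cochain algebras $C^*(Z_\sigma;R)$ is therefore fat, with limit
$C^*(Z;R)$.

Since $\sigma$ is final amongst its subsets, the projection
$Z_\sigma\to B_\bullet(L/L_\sigma)$ is a weak equivalence. The
normalised cochain algebra of its target is
$\Hom(\Br R[L/L_\sigma],R)$. The vectors $x_v$ with $v\in\sigma$ are
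part of a basis of $L$, so the map
$\varLambda_\sigma(R[L],f)\to R[L/L_\sigma]$ is a quasi-isomorphism. It
induces a chain homotopy equivalence of bar constructions, because all
the complexes are $R$-free and bounded below. We obtain
quasi-isomorphisms
\[
C^*(Z_\sigma;R)\longleftarrow\Hom(\Br R[L/L_\sigma],R)
\longrightarrow N_\sigma(R[L],f),
\]
which are natural in $\sigma$. The outer diagrams are fat, and
Proposition \ref{twin} applies.
\end{proof}

In order to simplify this limit, we examine the bar construction more
closely. The coalgebra $\Br\varLambda(u_v)$ has zero differential, and a
basis of elements $\gamma_j(v)=[u_v|\dots|u_v]$ of degree $2j$. Its dual
is the polynomial algebra $R[t_v]$. Let $\varGamma_\sigma$ be the tensor
product of these coalgebras for $v\in\sigma$, with basis
$(\gamma_\mu:\mu\in\bN^\sigma)$. The shuffle product $*$ defines an
injection of coalgebras
\begin{equation}\label{shuffle}
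\Br S\otimes\varGamma_\sigma\longrightarrow\Br\varLambda_\sigma(S,f).
\end{equation}
Its image is a subcomplex, because
\begin{equation}\label{dgamma}
d\gamma_j(v)=\pm[f_v]*\gamma_{j-1}(v),
\end{equation}
where the sign depends only on conventions. We give the source the
induced differential, and filter both sides by the number of letters
$u_v$. The filtration is finite in each degree, and passing to the
associated graded complexes replaces $f$ by $0$. In that case
\eqref{shuffle} is the Eilenberg-Mac Lane equivalence for the bar
construction on a tensor product \cite{em}. So \eqref{shuffle} is a
quasi-isomorphism for every $f$, and hence a chain homotopy equivalence.

\begin{lem}\label{invariance}
Let $\phi\colon S\to S'$ be a map of augmented algebras which induces an
isomorphism $\Tor^S(R,R)\to\Tor^{S'}(R,R)$. Suppose that
$\phi(f_v)=\epsilon_vf'_v$ for every $v$, where $\epsilon_v\in S'$ has
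augmentation $1$. Then $N(S,f)\simeq N(S',f')$.
\end{lem}
\begin{proof}
Extend $\phi$ to $\varLambda_\sigma(S,f)\to\varLambda_\sigma(S',f')$ by
$u_v\mapsto\epsilon_vu_v$. These maps are natural in $\sigma$, so by
Proposition \ref{twin} it suffices to show that they induce
quasi-isomorphisms of bar constructions.

We may check this on the associated graded complexes, which split
according to the multidegree $\mu\in\bN^\sigma$ in the letters $u_v$. By
\eqref{shuffle}, the homology of the source in multidegree $\mu$ is a
free module over $H(\Br S)=\Tor^S(R,R)$ on the generator $\gamma_\mu$,
and similarly for the target. The map respects shuffle products, and
sends the class of $\gamma_\mu$ to a scalar multiple of the class of
$\gamma_\mu$ for reasons of degree. Composing with the augmentation of
$S'$ shows that the scalar is $1$.
\end{proof}

For a polynomial algebra $R[y]=R[y_1,\dots,y_n]$, augmented by
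$y_i\mapsto0$, the limit admits an explicit description.

\begin{defn}\label{defm}
Given polynomials $f_v=\sum_\alpha f_{v,\alpha}y^\alpha$ without
constant term, let
\[
M(f)=R[K]\otimes T(\xi_\alpha:0\neq\alpha\in\bN^n),
\]
where $T$ is the tensor algebra and each $\xi_\alpha$ has degree $1$.
The differential vanishes on the central subalgebra $R[K]$, and
satisfies
\begin{equation}\label{dxi}
d\xi_\alpha=\sum_vf_{v,\alpha}t_v
-\sum_{\beta+\gamma=\alpha}\xi_\beta\xi_\gamma.
\end{equation}
\end{defn}

In terms of the series $\varXi(y)=\sum_\alpha\xi_\alpha y^\alpha$, these
equations read
\begin{equation}\label{potential}
d\varXi(y)+\varXi(y)^2=\sum_vt_vf_v(y).
\end{equation}
The use of such a potential to deform the Koszul dual of a polynomial
algebra is familiar from the theory of matrix factorisations \cite{dy}.

\begin{lem}\label{smallmodel}
We have $N(R[y],f)\simeq M(f)$.
\end{lem}
\begin{proof}
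Dualising \eqref{shuffle} gives a natural quasi-isomorphism of algebras
\[
N_\sigma(R[y],f)\longrightarrow
R[t_v:v\in\sigma]\otimes\Hom(\Br R[y],R).
\]
Let $\xi_\alpha$ be dual to $[y^\alpha]$. The bar differential and
\eqref{dgamma} show that $d\xi_\alpha$ is given by \eqref{dxi}, with $v$
ranging over $\sigma$, once we have changed the signs of all the
$\xi_\alpha$ or all the $t_v$ if necessary. So
$M_\sigma=R[t_v:v\in\sigma]\otimes T(\xi_\alpha)$ is a differential
subalgebra of the target.

The complex $\Hom(\Br R[y],R)$ is the product of its components of fixed
degree in $y$, and $T(\xi_\alpha)$ is their direct sum. The components
of degree greater than $n$ are acyclic, because $\Tor^{R[y]}(R,R)$ is
the exterior algebra on the $y_i$. Filtering by degree in the $t_v$, we
conclude that the inclusion of $M_\sigma$ is a quasi-isomorphism.

Finally, the inclusions $R[t_v:v\in\sigma]\to R[t_v:v\in\tau]$ provide a
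twin for the diagram $M_\sigma$. Its limit is $M(f)$, since the limit of
the algebras $R[t_v:v\in\sigma]$ is $R[K]$. We apply Proposition
\ref{twin} again.
\end{proof}

It remains to choose good coordinates. We write
$x_v(y)=\sum_ix_v^iy_i$, and for a fixed integer $k\geq2$ we define
\begin{equation}\label{defg}
g_v(y)=\frac{1}{k!}\Big(x_v(y)^k-\sum_ix_v^iy_i^k\Big).
\end{equation}

\begin{thm}\label{model}
Suppose that $(k-1)!$ is invertible in $R$. Then $g_v$ is defined over
$R$, and $C^*(X;R)\simeq M(f)$ for certain polynomials $f_v$ which agree
with $x_v(y)+g_v(y)$ in all degrees up to and including $k$.
\end{thm}
\begin{proof}
Write $x_v=x_v^+-x_v^-$, where $x_v^{\pm}\in\bN^n$ have disjoint
supports, and let $E(y)=\sum_{j<k}y^j/j!$. We augment
$R[z_1,\dots,z_n]$ by $z_i\mapsto1$, and consider the maps
\[
R[L]\longleftarrow R[z_1,\dots,z_n]\longrightarrow R[y]
\]
given by inclusion and by $z_i\mapsto E(y_i)$. For each of the three
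algebras, $\Tor(R,R)$ is the exterior algebra on the module of
indecomposables, so both maps induce isomorphisms. We apply Lemma
\ref{invariance} to each map, starting from the elements
$z^{x_v^+}-z^{x_v^-}=z^{x_v^-}(z^{x_v}-1)$. Together with Proposition
\ref{cochains}, this gives
\begin{equation}\label{fprime}
C^*(X;R)\simeq N(R[y],f'),\qquad f'_v=E^{x_v^+}-E^{x_v^-},
\end{equation}
where $E^x$ denotes $\prod_iE(y_i)^{x^i}$.

We now calculate in $\bQ[[y]]$, modulo terms of degree greater than $k$.
Since $E(y_i)\equiv e^{y_i}(1-y_i^k/k!)$, we have
\[
E^{x_v}-1\;\equiv\;\sum_{j=1}^{k-1}\frac{x_v(y)^j}{j!}+g_v(y).
\]
In particular, $g_v$ has coefficients in $\bZ[1/(k-1)!]$. Moreover
$f'_v\equiv\lambda_v\cdot(x_v(y)+g_v(y))$, where
$\lambda_v=E^{x_v^-}\sum_{j=1}^{k-1}x_v(y)^{j-1}/j!$ has constant term
$1$. Choose a polynomial $\epsilon_v$ over $\bZ[1/(k-1)!]$ with
$\epsilon_v\lambda_v\equiv1$, and put $f_v=\epsilon_vf'_v$. Lemma
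\ref{invariance}, applied to the identity of $R[y]$, and Lemma
\ref{smallmodel} complete the proof.
\end{proof}

\begin{rem}
Only \eqref{hocolim} has been used so far, so Theorem \ref{model} also
holds for smooth toric varieties which are not complete. When $k=2$, the
coefficients of $g_v$ are $\binom{x_v^i}{2}$ and $x_v^ix_v^j$. They
should be compared with the twisting terms of Franz's product
\cite{fr2}.
\end{rem}

\section{Formality at large primes}\label{large}

We now regard $M(f)$ as a perturbation of the algebra $M(x)$, which is
defined by the linear forms $x_v(y)$. We abbreviate $H^*(X;R)$ to $H$.

\begin{lem}\label{linear}
The algebra map $\pi\colon M(x)\to H$ which is the projection
\eqref{cohom} on $R[K]$, and annihilates every $\xi_\alpha$, is a
quasi-isomorphism.
\end{lem}
\begin{proof}
Write $\xi_1,\dots,\xi_n$ for the generators with $|\alpha|=1$.
Annihilating the others defines a map from $M(x)$ to the Koszul complex
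$R[K]\otimes\varLambda(\xi_1,\dots,\xi_n)$, in which $d\xi_i=\theta_i$.
The cohomology of $T(\xi_\alpha)$ is $\varLambda(\xi_1,\dots,\xi_n)$, so
filtering by degree in the $t_v$ shows this map to be a
quasi-isomorphism. The Koszul complex is a resolution of $H$, because
$R[K]$ is free over $R[\theta_1,\dots,\theta_n]$.
\end{proof}

For certain manifolds no perturbation is needed.

\begin{prop}\label{graphic}
Suppose that $L$ has a basis such that every $x_v$ is a basis vector,
the negative of a basis vector, or the difference of two basis vectors.
Then $X$ is formal over every $R$.
\end{prop}
\begin{proof}
We use the given basis and take $k=2$, so that $E(y)=1+y$. Then
$f'_v=x_v(y)$ in \eqref{fprime}, and Lemmas \ref{smallmodel} and
\ref{linear} apply.
\end{proof}

In general we argue by weights, in the spirit of \cite{ch}. We assign
\emph{weight} $1$ to $t_v$, and weight $|\alpha|$ to $\xi_\alpha$. Thus
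$H^{2j}$ has weight $j$. We say that a multilinear map \emph{lowers
weight by at least $c$} if it sends inputs of total weight $w$ to sums
of elements of weight at most $w-c$.

\begin{lem}\label{weights}
Let $k$ and $f$ be as in Theorem \ref{model}. There is an $A_\infty$
quasi-isomorphism $F\colon M(f)\to(H,m)$ such that
\begin{enumerate}
\item $m_2$ is the product of $H$, and $m_r=0$ for every other $r<2k$;
\item the maps $F_1-\pi$, and $F_r$ for $r\geq2$, lower weight by at
least $k-1$.
\end{enumerate}
The same holds for the ideals of elements of positive degree.
\end{lem}
\begin{proof}
The differential of $M(f)$ is $d_0+d_1$, where $d_0$ is that of $M(x)$.
By \eqref{dxi}, the derivation $d_0$ preserves weight, and $d_1$ lowers
it by at least $k-1$. In each weight, $M(x)$ is a bounded complex of
free modules, and $\pi$ is a surjective quasi-isomorphism onto a free
module. So $\pi$ belongs to a contraction which preserves weight, and
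$hd_1$ is locally nilpotent. This gives $F$, by \eqref{transfer}.

Every term of $m_r$ or $F_r$ either avoids $d_1$ and preserves weight,
or lowers weight by at least $k-1$. But $m_r$ has degree $2-r$, so it
vanishes for odd $r$, and lowers weight by exactly $(r-2)/2$ for even
$r$. This proves (1). The degree of a monomial of $M(f)$ is at most
twice its weight, and $F_r$ has degree $1-r$. So no nonzero term of
$F_r$ preserves weight when $r\geq2$, which proves (2). The elements of
positive degree are those of positive weight, and the argument applies
to them unchanged.
\end{proof}

\begin{thm}\label{formal}
If $(n-1)!$ is invertible in $R$, then every toric manifold of dimension
$2n$ is formal over $R$.
\end{thm}
\begin{proof}
Take $k=n$, and apply Lemma \ref{weights} to the ideals of elements of
positive degree. If $r\geq2n$, then $m_r$ sends classes of degree at
least $2$ to a class of degree at least $r+2>2n$, which is zero. So
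$m_2$ is the only nonzero operation, and $M(f)\simeq H$. The result
follows from Theorem \ref{model}.
\end{proof}

\section{Non-formality at small primes}\label{small}

In this final section we work over a field $\bF$ of characteristic
$p>0$, and take $k=p$ in Theorem \ref{model}. The first operation which
may be nontrivial is then $m_{2p}$, and we evaluate it on a matrix
factorisation, in the sense of Eisenbud \cite{ei}, of a quadratic
relation. The calculation is that of a $2p$-fold matric Massey product
\cite{may}, and equation \eqref{potential} supplies the defining system.

\begin{prop}\label{massey}
Let $X$ be formal over $\bF$. Suppose that
\[
\sum_{j=1}^sa_jb_j=\sum_{i=1}^n\theta_i\ell_i
\]
in $\bF[K]$, where the $a_j$, $b_j$ and $\ell_i$ have degree $2$. Then
the class of
\[
\omega=\sum_vt_v\,g_v(\ell_1,\dots,\ell_n)
\]
lies in the ideal of $H=H^*(X;\bF)$ generated by the $a_j$ and $b_j$.
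\end{prop}
\begin{proof}
Let $\varepsilon_j$ and $\varepsilon_j^*$ be the operators of exterior
multiplication and contraction on $\varLambda(\bF^s)$, regarded as
ungraded square matrices. The matrix
$D=\sum_j(a_j\varepsilon_j+b_j\varepsilon_j^*)$ has entries in $\bF[K]$,
and $D^2$ is the scalar $\sum_i\theta_i\ell_i$. In particular, $D^2=0$
over $H$.

We tensor the morphism $F$ of Lemma \ref{weights} with the graded
algebra of such square matrices over $\bF[\hbar]/(\hbar^{2p+1})$, where
$\hbar$ has degree $-1$ and weight $0$. For an element $\zeta$ of degree
$1$ which is divisible by $\hbar$, we write
\[
\curv(\zeta)=\sum_r\pm m_r(\zeta,\dots,\zeta)
\qquad\text{and}\qquad
F_*\zeta=\sum_r\pm F_r(\zeta,\dots,\zeta),
\]
with the signs prescribed by the bar construction. In a differential
graded algebra, $\curv(\zeta)=d\zeta+\zeta^2$. Evaluating the equations
for an $A_\infty$-morphism on $\sum_r[\zeta|\dots|\zeta]$ gives
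\begin{equation}\label{push}
\curv(F_*\zeta)=\sum\pm
F_r(\zeta,\dots,\zeta,\curv(\zeta),\zeta,\dots,\zeta).
\end{equation}

The elements $-\hbar^2\ell_i$ are central nilpotent cocycles of degree
$0$, so they may be substituted for the $y_i$ in \eqref{potential}. We
define
\[
\zeta=\hbar D+\varXi(-\hbar^2\ell).
\]
The two summands anticommute, because $\hbar$ and the $\xi_\alpha$ have
odd degree. Since $\sum_vt_vx_v(\ell)=\sum_i\theta_i\ell_i$, and $g_v$
is homogeneous of degree $p$, it follows that
\[
\curv(\zeta)=\hbar^2D^2+\sum_vt_vf_v(-\hbar^2\ell)
=(-1)^p\hbar^{2p}\omega.
\]
So only the term with $r=1$ survives in \eqref{push}. The element
$\omega$ has degree $2p+2$ and weight $p+1$, whence
$F_1\omega=\pi\omega$. Therefore
\begin{equation}\label{curvh}
\curv(F_*\zeta)=\pm\hbar^{2p}\omega.
\end{equation}

The coefficient of $\hbar^j$ in $\zeta$ has weight $j$. By Lemma
\ref{weights}(2), the coefficient of $\hbar^j$ in $F_*\zeta-\pi\zeta$
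has weight at most $j-p+1$. Its entries lie in $H^{j+1}$, so it vanishes
unless $j$ is odd and $(j+1)/2\leq j-p+1$. This forces $j=2p-1$, and
hence
\[
F_*\zeta=\hbar D+\hbar^{2p-1}D'
\]
for some matrix $D'$ over $H$. By Lemma \ref{weights}(1), the
coefficient of $\hbar^{2p}$ in \eqref{curvh} now gives
\begin{equation}\label{value}
\omega\cdot1=\pm m_{2p}(D,\dots,D)\pm DD'\pm D'D.
\end{equation}

Since $X$ is formal and $p-1\neq0$ in $\bF$, Lemma \ref{kaledin} shows
that $m_{2p}$ is the coboundary of a Hochschild cochain $\eta$. The
inner terms of the coboundary vanish on $(D,\dots,D)$, because $D^2=0$.
Thus
\[
m_{2p}(D,\dots,D)=\pm D\,\eta(D,\dots,D)\pm\eta(D,\dots,D)\,D.
\]
So every entry of \eqref{value} lies in the ideal generated by the
entries of $D$.
\end{proof}

The conclusion may be expressed in terms of the integral cohomology ring
alone, without mention of the torus action.

\begin{thm}\label{congruence}
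Let $X$ be a toric manifold which is formal over a field of
characteristic $p$. Let $a_j,b_j\in H^2(X;\bZ)$ be classes for which
$\sum_ja_jb_j$ is divisible by $p$, and let $\fa$ be the ideal of
$H^*(X;\bZ)$ generated by $p$ and all the $a_j$ and $b_j$. Then
\[
\sum_j\big(a_jb_j^p+a_j^pb_j\big)\in p\fa.
\]
\end{thm}
\begin{proof}
We lift the classes to linear forms $a_j=\sum_va_{j,v}t_v$ and
$b_j=\sum_vb_{j,v}t_v$ in the polynomial ring $\bZ[t_v:v\in V]$, and put
$q=\sum_ja_jb_j$. By \eqref{cohom},
\[
q=\sum_i\theta_i\ell_i+q'+pq'',
\]
where the $\ell_i$ are linear, and $q'$ is a combination of monomials
$t_vt_w$ for which $\{v,w\}$ is not a face. We evaluate
$\varPhi=\sum_vt_v(\partial q/\partial t_v)^p$ in $H^*(X;\bZ)$ in two
ways.

In that ring, $\theta_i$ and $t_v\,\partial q'/\partial t_v$ are zero.
Hence
\[
\varPhi=\sum_vt_v\big(x_v(\ell)+p\,\partial q''/\partial t_v\big)^p
\equiv\sum_vt_vx_v(\ell)^p\pmod{p^2}.
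\]
The polynomials $(p-1)!\,g_v$ have integer coefficients, and
$\sum_i\theta_i\ell_i^p=0$. So \eqref{defg} shows that the last sum is
$p\omega'$, where $\omega'=\sum_vt_v\,(p-1)!\,g_v(\ell)$. Membership of
an ideal is unaffected by extending the field $\bF_p$, so Proposition
\ref{massey} gives $\omega'\in\fa$. Therefore $\varPhi\in p\fa$.

On the other hand, $\partial q/\partial t_v$ is
$\sum_j(a_{j,v}b_j+b_{j,v}a_j)$. By the multinomial theorem and Fermat's
theorem, its $p$th power is congruent to
$\sum_j(a_{j,v}b_j^p+b_{j,v}a_j^p)$ modulo $p\fa$. Multiplying by $t_v$
and summing, we find that $\varPhi\equiv\sum_j(a_jb_j^p+a_j^pb_j)$
modulo $p\fa$.
\end{proof}

\begin{rem}
The sum in Theorem \ref{congruence} is an integral lift of the Steenrod
power $P^1(\sum a_jb_j)$. The theorem is therefore a relative of
Kraines's formula \cite{kr}, which identifies the $p$-fold Massey power
of a class $u$ of degree $3$ with $-\beta P^1u$.
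\end{rem}

To violate the congruence, we need a family of projective spaces over
$\CP^1$ in which each component of the two invariant fibres misses a
horizontal divisor. Let $e_0,\dots,e_p$ be the standard basis of
$\bZ^{p+1}$, with subscripts read modulo $p+1$, and put
$w_j=e_{j+1}-e_j$. The $w_j$ sum to zero.

\begin{lem}\label{fan}
There is a smooth projective toric variety $Y$, obtained from
$\CP^p\times\CP^1$ by $2p$ blow-ups, whose rays are generated by the
vectors $e_j$, $-e_j$ and $w_j$, and for which
\begin{enumerate}
\item a set of vectors $w_j$ spans a cone if and only if it omits at
least one of them;
\item neither $\{e_j,w_j\}$ nor $\{-e_{j+1},w_j\}$ spans a cone, for any
$j$.
\end{enumerate}
\end{lem}
\begin{proof}
We start from the fan of $\CP^p\times\CP^1$, with rays $w_0,\dots,w_p$
and $\pm e_0$. Star subdivision of a cone $\{x,x'\}$ is a blow-up, which
preserves smoothness and projectivity, and adds the ray $x+x'$. No new
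cone contains both $x$ and $x'$. For a set $\rho$ of old rays which does
not contain both, $\rho$ spans a cone if and only if it did before, and
$\rho\cup\{x+x'\}$ spans a cone if and only if $\rho\cup\{x,x'\}$ did.

We subdivide $\{e_j,w_j\}$ for $j=0,\dots,p-1$ in turn, creating
$e_{j+1}$ at each step. When $e_j$ first appears, it spans a cone with
precisely the proper subsets of $\{w_j,\dots,w_p\}$. This is clear for
$j=0$, and follows inductively from the rule above. It shows that each
subdivision is possible, and that $\{e_p,w_p\}$ does not span a cone.

The cones containing $-e_0$ have not been affected. We treat them in the
same way, using the opposite order on the $w_j$. That is, we subdivide
$\{-e_{j+1},w_j\}$ for $j=p,\dots,1$, creating $-e_j$, and find that
$\{-e_1,w_0\}$ does not span a cone. This proves (2). Property (1) holds
initially, and is preserved at every step.
\end{proof}

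\begin{exa}\label{xc}
Adjoin a further basis vector $e$ to $\bZ^{p+1}$, and fix an integer
$c$. Take the product of $\CP^p$ with the Hirzebruch surface whose rays
are $\pm e_0$, $e$ and $ce_0-e$, and perform the same $2p$ subdivisions.
The result is a smooth projective toric variety $X_p(c)$, of complex
dimension $p+2$. Its simplicial complex is the join of that of $Y$ with
the two points $e$ and $ce_0-e$, and it is a bundle over $\CP^1$ with
fibre $Y$.
\end{exa}

\begin{thm}\label{example}
The variety $X_p(p)$ violates the conclusion of Theorem
\ref{congruence}. It is therefore formal neither over $\bZ$, nor over
any field of characteristic $p$.
\end{thm}
\begin{proof}
Let $u_j^+$, $u_j^-$, $s_j$, $t'$ and $t$ be the cohomology classes of
the rays $e_j$, $-e_j$, $w_j$, $e$ and $pe_0-e$ respectively. Adding the
linear relations which belong to the first $p+1$ coordinates gives
\[
\sum_ju_j^+-\sum_ju_j^-=-pt.
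\]
We let $(a,b)$ range over the $2p+2$ pairs
\[
(u_j^+,\;s_0-s_j)\qquad\text{and}\qquad(-u_{j+1}^-,\;s_0-s_j),
\]
and write $\fa$ for the ideal generated by $p$ and their members. Then
$\sum a=-pt$. By Lemma \ref{fan}(2), each pair satisfies $ab^r=as_0^r$
for all $r\geq1$. In particular, $\sum ab=-pts_0$ is divisible by $p$,
and $\sum ab^p=-pts_0^p$. Modulo $p\fa$, which contains $p^2$, we also
have
\[
\sum a^pb=s_0\sum a^p\equiv s_0\Big(\sum a\Big)^p=s_0(-pt)^p\equiv0.
\]
The cohomology is torsion free, so the conclusion of Theorem
\ref{congruence} would imply that $ts_0^p\in\fa$.

We define a ring homomorphism
\[
H^*(X_p(p);\bZ)\longrightarrow\bF_p[S,T]/(S^{p+1},T^2)
\]
by sending every $u_j^\pm$ to $0$, every $s_j$ to $S$, and both $t$ and
$t'$ to $T$. It respects the Stanley-Reisner relations, because a
non-face which contains no $\pm e_j$ must contain either all the $w_j$,
or both $e$ and $pe_0-e$. It respects the linear relations, because
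$\sum w_j=0$ and $e+(pe_0-e)$ is divisible by $p$. It annihilates $\fa$,
and sends $ts_0^p$ to the nonzero element $TS^p$. Hence
$ts_0^p\notin\fa$. The statement about $\bZ$ follows from Lemma
\ref{change}.
\end{proof}

\begin{cor}\label{invisible}
For every prime $p$ there are two smooth projective toric varieties
whose mod $p$ cohomology rings are isomorphic over the Steenrod algebra,
of which one is formal over $\bZ$ and the other is not formal over
$\bF_p$.
\end{cor}
\begin{proof}
The variety $X_p(0)$ satisfies the hypothesis of Proposition
\ref{graphic}. It has the same simplicial complex as $X_p(p)$, and the
same vectors modulo $p$, so \eqref{cohom} identifies the two rings. They
are concentrated in even degrees and generated in degree $2$, so their
Steenrod operations agree.
\end{proof}

Since our obstruction lives in the cohomology ring, it persists under
blowing up. Non-formality is therefore a property of all sufficiently
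fine fans.

\begin{thm}\label{main}
Let $X'$ be a smooth complete toric variety of complex dimension $n$.
There is a birational toric morphism $X\to X'$, with $X$ smooth and
projective, such that $X$ is formal over a ring $R$ only if $(n-2)!$ is
invertible in $R$. Every smooth refinement of the fan of $X$ defines a
variety with the same restriction on $R$.
\end{thm}
\begin{proof}
For each prime $p\leq n-2$, we regard the fan of
$W_p=X_p(p)\times(\CP^1)^{n-p-2}$ as lying in $L\otimes\mathbb{R}$.
These fans and that of $X'$ have a common refinement which is smooth and
projective, by the toric Chow lemma and toric resolution of
singularities \cite[Theorems 6.1.18 and 11.1.9]{cls}. Let $X$ be the
variety of any smooth common refinement.

The map $X\to W_p$ has degree $1$. Its Gysin homomorphism, followed by
restriction to the factor $X_p(p)$, is a left inverse to
$H^*(X_p(p);\bZ)\to H^*(X;\bZ)$, and is linear over $H^*(X_p(p);\bZ)$.
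If the congruence of Theorem \ref{congruence} held in $X$ for the
pullbacks of the pairs $(a,b)$, then applying this left inverse would
contradict Theorem \ref{example}. So $X$ is not formal over any field of
characteristic $p\leq n-2$.

If $(n-2)!$ is not invertible in $R$, then it lies in a maximal ideal,
whose residue field has such a characteristic. Lemma \ref{change}
completes the proof.
\end{proof}

Combining Theorems \ref{formal} and \ref{main} gives a complete answer
in most dimensions.

\begin{cor}\label{sharp}
Suppose that $n-1$ is not prime. Then all toric manifolds of dimension
$2n$ are formal over $R$ if and only if $(n-1)!$ is invertible in $R$.
\end{cor}
\begin{proof}
The integers $(n-1)!$ and $(n-2)!$ have the same prime divisors.
\end{proof}

\begin{rem}
When $n-1$ is a prime $p$, our results decide every characteristic
except $p$ itself. In particular, toric manifolds are always formal over
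$\bZ$ when $n=2$, and need not be when $n\geq4$, but we have not settled
the case $n=3$. Proposition \ref{massey} is of no help when $n=p+1$,
because $\omega$ then lies in the top degree, which is contained in
every nonzero ideal by Poincar\'e duality.
\end{rem}

\end{document}
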